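\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\W}{\mathcal{W}}

\title{\textbf{Spectral radius and chromatic number of graph powers:\\ short elementary proofs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abiad, Coutinho, Kumar, Juliano and Tait recently bounded the spectral radius and the chromatic number of powers of graphs and of line graphs, and determined when equality holds for line graphs. We give simpler proofs of these theorems in full, including the equality cases. For line graphs, an explicit weighting of walks and the two-term AM--GM inequality replace the numerical radius and Berger's power inequality. For general graphs, one coordinatewise inequality suffices. The weighting also extends the line graph bound to all claw-free graphs, and improves the general bound when the spectral radius exceeds $2$.
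\end{abstract}

\section{Introduction}

For a finite simple graph $G$ and an integer $k\ge 1$, the \emph{power} $G^k$ is obtained by joining every two distinct vertices whose distance in $G$ is at most $k$. We write $\chi_k(G)$ for its chromatic number. For the line graph $L(G)$, the number $\chi_2(L(G))$ is known as the strong chromatic index of $G$. These parameters are surveyed in~\cite{Cranston}, and recent spectral lower bounds appear in~\cite{AYZ}.

By Wilf's inequality~\cite{Wilf}, any upper bound on the spectral radius $\lambda_1(G^k)$ gives one on $\chi_k(G)$. Miao and Fan~\cite{MF} proved that $\lambda_1(G^k)\le\lambda_1(G)^k$. Abiad, Coutinho, Kumar, Juliano and Tait~\cite{ACKJT} lead their paper with two improvements. One subtracts from $\lambda_1(G)^k$ a term involving the minimum degree. The other, which is our main target, is the sharp inequality
\begin{equation}\label{eq:intro}
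 \lambda_1(L(G)^k)\le 2(\theta+\theta^2+\dots+\theta^k),\qquad \theta=\tfrac12\lambda_1(L(G)),
\end{equation}
together with its equality case. We reprove both, along with the resulting colouring bounds. We know of no earlier proofs other than those in~\cite{ACKJT}. The results of that paper on clique numbers, Wegner's conjecture and anticodes are not treated here.

The proof of~\eqref{eq:intro} in~\cite{ACKJT} passes to the non-backtracking matrix of $G$. This matrix is not symmetric, and its powers are controlled through the numerical radius. The decisive input is Berger's power inequality from operator theory; see~\cite{BS}, or~\cite{Pearcy} for a proof using roots of unity. The formula for the numerical radius of a nonnegative matrix~\cite{GTZ} is needed as well, and the equality case requires a further computation with the skew-symmetric part.

Our proof uses none of this. The eigenvalue equation of $L(G)$ at an edge splits into two parts, one for each end of the edge. After normalisation the parts sum to $2$, so their product is at most $1$. Multiplying their reciprocals along walks gives weights from which~\eqref{eq:intro} follows by one more application of AM--GM. Equality forces all the parts to be $1$, and then $G$ is regular.

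Several ingredients are borrowed. Covering the edges of $L(G)^k$ by non-backtracking walks is also the first step in~\cite{ACKJT}. Bounding a spectral radius by putting weights on the two ends of each edge is a form of Schur's test, and is the subnormal labelling method of Lu and Man~\cite{LM}. Product weights on non-backtracking walks were combined with AM--GM by Alon, Hoory and Linial~\cite{AHL} to obtain lower bounds. Our splitting of $2$ also resembles Ando's factorisation~\cite{Ando} of operators of numerical radius one, which we do not use. What we contribute is the choice of weights.

Section~\ref{sec:radius} proves the two spectral radius bounds. Section~\ref{sec:wilf} deduces the colouring bounds. Section~\ref{sec:further}, on which nothing else depends, gives two further applications of the weights.

\section{Notation and background}

A graph $G$ has order $n$, size $m$, minimum degree $\delta$ and girth $g(G)$, where forests have infinite girth. A \emph{leaf} is a vertex of degree one, and $B_k(u)$ is the set of vertices at distance at most $k$ from $u$, including $u$. A walk $P=v_0v_1\dots v_\ell$ is \emph{non-backtracking} if $v_{j+1}\ne v_{j-1}$ for $0<j<\ell$. Its reversal is denoted by $\overline P$.

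The largest eigenvalue of the adjacency matrix $A(G)$ is $\lambda_1=\lambda_1(G)$. By the Perron--Frobenius theorem it equals the operator norm of $A(G)$, and for connected $G$ it has a positive unit eigenvector, the \emph{Perron vector}. The largest signless Laplacian eigenvalue is $q_1(G)$. If $R$ is the vertex--edge incidence matrix, then the signless Laplacian is $RR^\top$, while $R^\top R=A(L(G))+2I$. Hence $\lambda_1(L(G))=q_1(G)-2$ whenever $G$ has an edge.

\section{Spectral radius of graph powers}\label{sec:radius}

We start with general graphs, where the simplification is the smaller of the two. We keep the matrix product of~\cite{MF}, and the recursion and the comparison at a leaf from~\cite{ACKJT}. Estimating one coordinate at a time removes the auxiliary quadratic form of~\cite{ACKJT} and the matching argument used to bound it.

\begin{theorem}[{\cite[Theorem 3.3]{ACKJT}}]\label{thm:general}
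If $G$ is connected, $n\ge4$ and $k\ge3$, then
\[
 \lambda_1(G^k)\le\lambda_1^k-\delta\,\frac{\lambda_1^{k-2}-1}{\lambda_1-1}.
\]
\end{theorem}

\begin{proof}
Write $\rho_j=\lambda_1(G^j)$. For $j\ge2$, let $\x$ be the Perron vector of $G^j$ and put $M=A(G^{j-1})A(G)$, so that $\|M\x\|\le\lambda_1\rho_{j-1}$. The entry $M_{uv}$ counts the neighbours $z$ of $v$ with $1\le\dist(u,z)\le j-1$. Thus $M_{uu}=\deg(u)$, and $M_{uv}\ge1$ if $2\le\dist(u,v)\le j$. For $j=2$ we get, as in~\cite{MF},
\[
 \lambda_1^2\ge\x^\top M\x\ge\rho_2+\sum_{uv\in E(G)}(x_u-x_v)^2\ge\rho_2 .
\]

Now let $j\ge3$ and $v\sim u$. If $v$ is not a leaf, then again $M_{uv}\ge1$. If $v$ is a leaf, then $B_j(v)\subseteq B_j(u)$, and summing $\x$ over these balls gives $(\rho_j+1)x_v\le(\rho_j+1)x_u$. Unless $G$ is a star, every vertex $u$ has at least $\delta$ neighbours that are not leaves, so
\[
 (M\x)_u\ \ge\ \rho_jx_u+\deg(u)x_u-\sum_{\text{leaves }v\sim u}x_v\ \ge\ (\rho_j+\delta)x_u .
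\]
Taking norms gives $\rho_j\le\lambda_1\rho_{j-1}-\delta$. For a star this inequality reads $n\le(n-1)^{3/2}$, which holds as $n\ge4$. By induction, $\rho_k\le\lambda_1^k-\delta(1+\lambda_1+\dots+\lambda_1^{k-3})$.
\end{proof}

We now come to the main theorem. In a $d$-regular graph its bound is a plain count: each edge starts $2(d-1)$ non-backtracking walks with two edges, and each walk extends in $d-1$ ways. The weights below make this count work in every graph, with $\theta$ in place of $d-1$.

\begin{theorem}[{\cite[Theorem 3.4]{ACKJT}}]\label{thm:line}
If $G$ is connected with at least one edge and $k\ge1$, then
\[
 \lambda_1(L(G)^k)\le2\sum_{i=1}^k\left(\frac{q_1(G)-2}{2}\right)^i .
\]
For $k=1$ the two sides are equal. For $k\ge2$ they are equal exactly when $G$ is regular and $g(G)\ge2k+1$.
\end{theorem}

\begin{proof}
The cases $k=1$ and $G=K_2$ are trivial, so let $k\ge2$ and $n\ge3$. Put $\theta=\lambda_1(L(G))/2>0$, so that the claimed bound is $T=2(\theta+\dots+\theta^k)$. Let $\y$ be the Perron vector of $L(G)$, and for adjacent vertices $u,v$ of $G$ set
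\[
 r(u,v)=\frac{1}{\theta\,y_{uv}}\sum_{z\sim v,\ z\ne u}y_{vz}.
\]
The eigenvalue equation at the edge $uv$ says that $r(u,v)+r(v,u)=2$. Hence $r(u,v)r(v,u)\le1$.

Let $\W$ be the set of non-backtracking walks $P=v_0v_1\dots v_{i+1}$ in $G$ with $1\le i\le k$. Write $a(P)$ and $b(P)$ for the first and last edges of $P$, taken without direction, and give $P$ the weight
\[
 w(P)=\frac{y_{b(P)}}{y_{a(P)}}\prod_{j=1}^{i-1}\frac1{r(v_j,v_{j+1})}.
\]
Each denominator is positive, since $z=v_{j+2}$ contributes to $r(v_j,v_{j+1})$. Reversing $P$ inverts the first factor and reverses each inner edge, so
\begin{equation}\label{eq:reverse}
 w(P)\,w(\overline P)=\prod_{j=1}^{i-1}\frac1{r(v_j,v_{j+1})\,r(v_{j+1},v_j)}\ge1 .
\end{equation}

The two-edge walks in $\W$ with first edge $e$ correspond to the neighbours of $e$ in $L(G)$, so their total weight is $2\theta$. If $P$ ends with the vertices $u,v$, then appending a vertex $z$ multiplies its weight by $y_{vz}/(y_{uv}\,r(u,v))$. These factors sum to $\theta$, unless $v$ is a leaf, in which case $P$ has no extension. Therefore, for every edge $e$,
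\begin{equation}\label{eq:total}
 \sum_{P\in\W:\ a(P)=e}w(P)\le2\theta(1+\theta+\dots+\theta^{k-1})=T .
\end{equation}

Let $\x$ be the Perron vector of $L(G)^k$. A shortest path in $L(G)$ is the edge sequence of a path in $G$, so every ordered pair of adjacent vertices of $L(G)^k$ is $(a(P),b(P))$ for some $P\in\W$. By~\eqref{eq:reverse}, AM--GM and~\eqref{eq:total},
\begin{equation}\label{eq:chain}
\begin{aligned}
 \lambda_1(L(G)^k)\le\sum_{P\in\W}x_{a(P)}x_{b(P)}
 &\le\sum_{P\in\W}\frac{w(P)\,x_{a(P)}^2+w(\overline P)\,x_{b(P)}^2}{2}\\
 &=\sum_{P\in\W}w(P)\,x_{a(P)}^2\le T,
\end{aligned}
\end{equation}
where the equality uses $b(P)=a(\overline P)$. This is the required bound.

Suppose it is attained. As $\x$ is positive, \eqref{eq:reverse} and~\eqref{eq:total} are then always equalities. A leaf would end a two-edge walk with no extension and make~\eqref{eq:total} strict, so $G$ has no leaves. Every edge $uv$ is thus the middle of a three-edge walk in $\W$, and equality in~\eqref{eq:reverse} gives $r(u,v)=r(v,u)=1$. That is, $\sum_{z\sim v}y_{vz}=(\theta+1)y_{uv}$ for all $u\sim v$. Summing over $u$ gives $\deg(v)=\theta+1$, so $G$ is regular.

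Moreover, no two walks in $\W$ share both their first and their last edge, since the first inequality in~\eqref{eq:chain} is tight. A cycle of length $\ell\le2k$ would give two such walks, going opposite ways round it with $\lfloor\ell/2\rfloor+1$ and $\lceil\ell/2\rceil+1$ edges. Hence $g(G)\ge2k+1$.

Conversely, let $G$ be $d$-regular with $g(G)\ge2k+1$. Then $\theta=d-1$, and each edge starts exactly $T$ walks of $\W$, all of them paths. Two of these with the same last edge together use at most $2k$ edges, so they lie in a tree and coincide. Thus $L(G)^k$ is $T$-regular and the bound is attained.
\end{proof}

\section{Upper bounds}

\subsection{Wilf-type bounds for the chromatic number}\label{sec:wilf}

The passage to colourings follows~\cite{ACKJT}, including the divisibility argument below, and we include it for completeness. It rests on a classical result.

\begin{theorem}[Wilf~\cite{Wilf}]\label{thm:wilf}
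A connected graph $H$ satisfies $\chi(H)\le1+\lambda_1(H)$, with equality exactly for complete graphs and odd cycles.
\end{theorem}

Applying this to $G^k$ and using Theorem~\ref{thm:general} gives the first colouring bound.

\begin{theorem}[{\cite[Theorem 4.4]{ACKJT}}]
If $G$ is connected, $n\ge4$ and $k\ge3$, then
\[
 \chi_k(G)\le1+\lambda_1^k-\delta\,\frac{\lambda_1^{k-2}-1}{\lambda_1-1}.
\]
\end{theorem}

For line graphs the extremal examples can also be listed.

\begin{theorem}[{\cite[Theorem 4.5]{ACKJT}}]
If $G$ is connected, $n\ge3$ and $k\ge1$, then
\[
 \chi_k(L(G))\le1+2\sum_{i=1}^k\left(\frac{q_1(G)-2}{2}\right)^i .
\]
For $k=1$ the bound is attained exactly by stars and odd cycles. For $k\ge2$ it is attained exactly by $C_{2k+1}$.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:line} and~\ref{thm:wilf}. The bound is attained precisely when both are tight. For $k=1$ this means that $L(G)$ is complete or an odd cycle, that is, $G$ is a star or an odd cycle.

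For $k\ge2$, equality makes $G$ regular of some degree $d\ge2$ with $g(G)\ge 2k+1$. Then $L(G)^k$ is regular of degree $T=2\sum_{i=1}^k(d-1)^i\ge4$. It is not a cycle, so it must be complete, and $m=1+T\equiv(-1)^k\pmod d$. Since $d$ divides $2m$, we get $d=2$ and $m=2k+1$. Conversely, $L(C_{2k+1})^k=K_{2k+1}$ attains the bound.
\end{proof}

\subsection{Further bounds from the same weights}\label{sec:further}

The computation~\eqref{eq:chain} applies just as well when $a(P)$ and $b(P)$ are the first and last \emph{vertices} of a walk. Thus, let $\W$ be a finite set of walks in a connected graph $G$ that is closed under reversal and contains all shortest paths of lengths $1,\dots,k$. If positive weights satisfy $w(P)w(\overline P)\ge1$, and the walks starting at any one vertex have total weight at most $T$, then $\lambda_1(G^k)\le T$. We use this twice, with $\y$ now denoting the Perron vector of $G$.

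A graph is \emph{claw-free} if it has no induced $K_{1,3}$. Line graphs are claw-free, so the next bound generalises~\eqref{eq:intro}.

\begin{proposition}
If $G$ is connected and claw-free, $n\ge2$ and $k\ge1$, then
\[
 \chi_k(G)-1\le\lambda_1(G^k)\le2\sum_{i=1}^k\left(\frac{\lambda_1}{2}\right)^i .
\]
\end{proposition}

\begin{proof}
Put $\theta=\lambda_1/2$. For $u\sim v$, let $F(u,v)=B_1(v)\setminus B_1(u)$ and $r(u,v)=(\theta y_v)^{-1}\sum_{z\in F(u,v)}y_z$. Let $\W$ consist of the walks $P=v_0\dots v_i$ with $1\le i\le k$ and $\dist(v_{j-1},v_{j+1})=2$ for $0<j<i$, and set
\[
 w(P)=\frac{y_{v_i}}{y_{v_0}}\prod_{j=1}^{i-1}\frac1{r(v_{j-1},v_j)} .
\]
The sets $F(v_{j-1},v_j)$ and $F(v_{j+1},v_j)$ are nonempty sets of neighbours of $v_j$. They are disjoint, because a common element would complete a claw. So $r(v_{j-1},v_j)+r(v_{j+1},v_j)\le2$, which gives $w(P)w(\overline P)\ge1$. The one-edge walks from a vertex have total weight $2\theta$, and the one-step extensions of $P$ in $\W$ have total weight at most $\theta w(P)$. Hence we may take $T=2(\theta+\dots+\theta^k)$. The first inequality is Theorem~\ref{thm:wilf}.
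\end{proof}

\begin{proposition}\label{prop:moore}
If $G$ is connected, $n\ge3$ and $k\ge2$, then
\[
 \chi_k(G)-1\le\lambda_1(G^k)\le\lambda_1^2+(\lambda_1^2-\delta)\sum_{j=1}^{k-2}(\lambda_1-1)^j .
\]
\end{proposition}

\begin{proof}
Put $\theta=\lambda_1-1>0$, and for $u\sim v$ let
\[
 r(u,v)=\frac1{\theta y_v}\sum_{z\sim v,\ z\ne u}y_z=\frac{\lambda_1-y_u/y_v}{\theta}.
\]
Since $y_u/y_v+y_v/y_u\ge2$, we have $r(u,v)r(v,u)\le1$. Let $\W$ consist of the non-backtracking walks $P=v_0\dots v_i$ with $1\le i\le k$. Set $w(P)=1$ if $i=1$, and otherwise
\[
 w(P)=\frac{y_{v_i}}{y_{v_0}}\prod_{j=1}^{i-2}\frac1{r(v_j,v_{j+1})} .
\]
As before, $w(P)w(\overline P)\ge1$. The walks of lengths one and two starting at $u$ have total weights $\deg(u)$ and $\lambda_1^2-\deg(u)$, respectively. Each further step multiplies the latter total by at most $\theta$. Summing over the lengths and using $\deg(u)\ge\delta$ bounds $\lambda_1(G^k)$ as claimed, and Theorem~\ref{thm:wilf} gives the first inequality.
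\end{proof}

For a $d$-regular graph, the right-hand side in Proposition~\ref{prop:moore} is $d\sum_{j=0}^{k-1}(d-1)^j$, which equals $\lambda_1(G^k)$ whenever $g(G)\ge2k+1$. For $k\ge3$, the bounds of Proposition~\ref{prop:moore} and Theorem~\ref{thm:general} can be written, respectively, as
\[
 \lambda_1^2+\bigl(\lambda_1^3-\lambda_1^2-\delta(\lambda_1-1)\bigr)\sum_{j=0}^{k-3}(\lambda_1-1)^j
 \qquad\text{and}\qquad
 \lambda_1^2+\bigl(\lambda_1^3-\lambda_1^2-\delta\bigr)\sum_{j=0}^{k-3}\lambda_1^j .
\]
So the weights give a second proof of Theorem~\ref{thm:general} when $\lambda_1\ge2$, and a strictly better bound when $\lambda_1>2$.

\begin{thebibliography}{99}

\bibitem{ACKJT}
A.~Abiad, G.~Coutinho, H.~Kumar, E.~Juliano and M.~Tait.
Clique and chromatic numbers of graph powers: spectral bounds and anticodes.
arXiv:2610.13852, 2026.

\bibitem{AYZ}
A.~Abiad, Y.~Yang and J.~Zhou.
Spectral bounds for distance coloring and packing parameters of graphs via semidefinite programming.
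arXiv:2606.04856, 2026.

\bibitem{AHL}
N.~Alon, S.~Hoory and N.~Linial.
The Moore bound for irregular graphs.
\emph{Graphs Combin.}, 18:53--57, 2002.

\bibitem{Ando}
T.~Ando.
Structure of operators with numerical radius one.
\emph{Acta Sci. Math. (Szeged)}, 34:11--15, 1973.

\bibitem{BS}
C.~A. Berger and J.~G. Stampfli.
Mapping theorems for the numerical range.
\emph{Amer. J. Math.}, 89:1047--1055, 1967.

\bibitem{Cranston}
D.~W. Cranston.
Coloring, list coloring, and painting squares of graphs (and other related problems).
\emph{Electron. J. Combin.}, Dynamic Survey DS25, 2023.

\bibitem{GTZ}
M.~Goldberg, E.~Tadmor and G.~Zwas.
Numerical radius of positive matrices.
\emph{Linear Algebra Appl.}, 12:209--214, 1975.

\bibitem{LM}
L.~Lu and S.~Man.
Connected hypergraphs with small spectral radius.
\emph{Linear Algebra Appl.}, 509:206--227, 2016. arXiv:1402.5402.

\bibitem{MF}
L.-Y. Miao and Y.-Z. Fan.
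The distance coloring of graphs.
\emph{Acta Math. Sin. (Engl. Ser.)}, 30:1579--1587, 2014. arXiv:1212.1029.

\bibitem{Pearcy}
C.~Pearcy.
An elementary proof of the power inequality for the numerical radius.
\emph{Michigan Math. J.}, 13:289--291, 1966.

\bibitem{Wilf}
H.~S. Wilf.
The eigenvalues of a graph and its chromatic number.
\emph{J. London Math. Soc.}, 42:330--332, 1967.

\end{thebibliography}

\end{document}
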